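\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}

\def\m{{\operatorname{m}}}
\def\dd{\,{\operatorname{d}}}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Mahler measure and a symmetric double series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Lal\'in's relation $11m(1)=m(16)$ by summing a symmetric array
of positive rational numbers in two ways. This reduces the relation to
the tautology $m(4)=m(4)$. With one extra parameter, the same array gives
the two gamma function identities of Guillera and Rogers. We also include
a short proof of $4m(2)=m(8)$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of a relation between Mahler measures
which Kontsevich and Zagier singled out as a challenge. The logarithmic
Mahler measure $\m(P)$ of a Laurent polynomial $P(x,y)$ is the mean value
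of $\log|P|$ on the torus $|x|=|y|=1$. As usual, write
\begin{equation*}
m(\alpha):=\m\left(\alpha+x+\frac1x+y+\frac1y\right).
\end{equation*}
Following work of Deninger \cite{De}, Boyd \cite{Bo} found numerically
that many values of $m(\alpha)$ are rational multiples of $L'(E,0)$ for
suitable elliptic curves $E$. The curves for $\alpha=1,5,16$ are
isogenous, and his data predicted
\begin{equation}\label{lalin}
11m(1)=m(16)
\end{equation}
and
\begin{equation}\label{kz}
6m(1)=m(5).
\end{equation}
These are two forms of one statement. Indeed, Kurokawa and Ochiai
\cite{KO} showed that $m(4h^2)+m(4/h^2)=2m(2h+2/h)$ for real $h\ne0$, and
one takes $h=2$. Kontsevich and Zagier \cite{KZ} asked for a proof by
calculus.

Lal\'in \cite{La} proved these formulas by expressing the Mahler measures
as regulators, and combining the divisors of three Steinberg symbols on an
elliptic curve over $\mathbb{Q}(\sqrt5)$. Guillera and Rogers \cite{GR}
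then found an elementary proof, which is the closest earlier work to ours.
They restate \eqref{lalin} as a series for $\log2$, and deform that series
with a Wilf--Zeilberger (WZ) pair whose certificate has a cubic numerator
in two variables. They evaluate the deformed series as a gamma quotient by
sending the parameter to infinity under the summation sign, and finally
expand the gamma quotient at a pole.

We start from the same series, but we do not deform it. In Section
\ref{section: main} we show that it is a rearrangement of the
corresponding series for the trivial relation $m(4)=m(4)$. The only
algebraic input is the identity
\begin{equation}\label{key}
\frac1p-\frac{q^2}{s^2}\left(\frac1p+\frac1s\right)
=\frac{s+q}{s^2}-\frac{q^2}{s^3}
=\frac1s+\frac{pq}{s^3},\qquad s=p+q,
\end{equation}
whose right-hand side is symmetric in $p$ and $q$. The only analytic input
to the rearrangement is that positive terms can be summed in any order.

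The rest of the paper is not needed for \eqref{lalin}, but it completes
the proofs of Theorems 1 and 2 of \cite{GR}. At the end of Section
\ref{section: main} we prove $4m(2)=m(8)$, and in Section
\ref{section: gamma} we derive the gamma function identities. The last
section explains where our double series comes from.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An application of symmetric summation}\label{section: main}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first describe the method. Let $T(j,k)$ be defined for integers
$j,k\ge0$, with $T(j,k)\to0$ as $k\to\infty$ for each $j$. Suppose that
\begin{equation*}
\Delta(j,k):=T(j,k)-T(j,k+1)
\end{equation*}
is positive, and symmetric in $j$ and $k$. Then
\begin{equation}\label{fold}
\sum_{n=0}^{\infty}T(n,0)
=\sum_{n=0}^{\infty}T(n,n)+\sum_{n=0}^{\infty}T(n,n+1).
\end{equation}
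Indeed, by telescoping in $k$, the three series are the sums of
$\Delta(j,k)$ over all pairs, over $k\ge j$, and over $k>j$. By symmetry
the last region can be replaced by $k<j$, and \eqref{fold} follows.
Passing from the edge of a telescoping array to its diagonal is a standard
way to accelerate a series. It goes back to Markov (see \cite{KS}), and
\eqref{fold} is the symmetric case of the WZ formula used by Amdeberhan
and Zeilberger \cite{AZ}.

Next we need series for the Mahler measures. Let
$(x)_n=x(x+1)\cdots(x+n-1)$, and put
\begin{equation*}
a_n:=\frac{1}{4^n}\binom{2n}{n}=\frac{(\frac12)_n}{n!}
=\frac2\pi\int_0^1\frac{u^{2n}\dd u}{\sqrt{1-u^2}}.
\end{equation*}
Thus $a_n$ is the mean value of $\cos^{2n}\theta$, it tends to $0$, and
$\sum_{n\ge0}a_nz^n=(1-z)^{-1/2}$. For $0<r\le1$, we have the expansions
of Rodriguez-Villegas \cite{RV} and of Kurokawa and Ochiai \cite{KO}:
\begin{equation}\label{expansions}
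m\left(\frac4r\right)=\log\frac4r-\sum_{n=1}^{\infty}\frac{a_n^2r^{2n}}{2n},
\qquad
m(4r)=\sum_{n=0}^{\infty}\frac{a_n^2r^{2n+1}}{2n+1}.
\end{equation}

For completeness we recall why these hold. The substitution
$x=e^{i(\theta+\phi)}$, $y=e^{i(\theta-\phi)}$ shows that $m(\alpha)$ is
the mean of $\log|\alpha+4\cos\theta\cos\phi|$. Pairing $\theta$ with
$\theta+\pi$, we see that $m(4/r)-\log(4/r)$ is the mean of
$\frac12\log(1-r^2\cos^2\theta\cos^2\phi)$, and expanding the logarithm
gives the first formula. By Jensen's formula, for real $c$ the mean of
$\log|2c+2\cos\phi|$ is $\arccosh|c|$ if $|c|\ge1$, and is $0$ otherwise.
So we may divide $4r+4\cos\theta\cos\phi$ by $2\cos\theta$, integrate over
$\phi$, and set $|\cos\theta|=ru$, to get
\begin{equation*}
m(4r)=\frac2\pi\int_0^1\frac{r\arccosh(1/u)}{\sqrt{1-r^2u^2}}\dd u
=\sum_{n=0}^{\infty}a_nr^{2n+1}\cdot
\frac2\pi\int_0^1u^{2n}\arccosh\frac1u\dd u.
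\end{equation*}
Integration by parts turns the last factor into $a_n/(2n+1)$, which gives
the second formula. In both cases the terms have constant sign, so
termwise integration is valid, including at $r=1$.

As in \cite{GR}, we combine the two expansions. Define
\begin{equation*}
S(r,c):=c+\sum_{n=1}^{\infty}
\left(\frac1{2n}+\frac{c}{2n+1}\right)a_n^2r^{2n}.
\end{equation*}
Then \eqref{expansions} gives
\begin{equation}\label{dictionary}
S(r,c)=\log\frac4r+\frac cr\,m(4r)-m\left(\frac4r\right).
\end{equation}
Our goal is the following result, which is Theorem 1 of \cite{GR}.

\begin{theorem}\label{main theorem}
We have $11m(1)=m(16)$ and $4m(2)=m(8)$. Moreover,
\begin{align}
2\log2&=1+\sum_{n=1}^{\infty}\frac{4n+1}{2n(2n+1)}
\binom{2n}{n}^2\frac1{2^{4n}},\label{two}\\
3\log2&=2+\sum_{n=1}^{\infty}\frac{6n+1}{2n(2n+1)}
\binom{2n}{n}^2\frac1{2^{6n}},\label{three}\\
8\log2&=\frac{11}2+\sum_{n=1}^{\infty}\frac{15n+2}{2n(2n+1)}
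\binom{2n}{n}^2\frac1{2^{8n}}.\label{eight}
\end{align}
\end{theorem}

The right-hand sides are $S(1,1)$, $S(\frac12,2)$ and
$2S(\frac14,\frac{11}4)$. By \eqref{dictionary}, the three series
identities are therefore equivalent to
\begin{equation*}
m(4)=m(4),\qquad 4m(2)=m(8),\qquad 11m(1)=m(16),
\end{equation*}
respectively. In particular \eqref{two} is automatic, as Guillera and
Rogers point out. The next theorem deduces the third identity from the
first.

\begin{theorem}\label{key theorem}
We have $S\left(\frac14,\frac{11}4\right)=2S(1,1)$.
\end{theorem}

\begin{proof}
Set
\begin{equation}\label{array}
w(j,k)=\left(\frac{(\frac12)_j(\frac12)_k}{(j+k)!}\right)^2,\qquad
T(j,k)=w(j,k)\left(\frac1{2j+1}+\frac1{2j+2k}\right).
\end{equation}
Throughout this proof a fraction with denominator zero is to be omitted,
so that $T(0,0)=1$. Since $(j+k)!\ge j!\,k!$, we have $w(j,k)\le a_k^2$,
and hence $T(j,k)\to0$ as $k\to\infty$.

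Write $p=2j+1$, $q=2k+1$ and $s=p+q$. Then $w(j,k+1)=w(j,k)\,q^2/s^2$, so
\begin{equation*}
T(j,k+1)=w(j,k)\,\frac{q^2}{s^2}\left(\frac1p+\frac1s\right).
\end{equation*}
By \eqref{key},
\begin{equation*}
\Delta(j,k)=w(j,k)\left(\frac1{s-2}+\frac1s+\frac{pq}{s^3}\right).
\end{equation*}
This is positive and symmetric, so \eqref{fold} applies. On the edge we
have $w(n,0)=a_n^2$. On the diagonal we have $w(n,n)=a_n^2/16^n$ and
$p=q=s/2$. Hence
\begin{align*}
T(n,0)&=a_n^2\left(\frac1{2n+1}+\frac1{2n}\right),\\
T(n,n)+T(n,n+1)&=\frac{a_n^2}{16^n}
\left(\frac1{2n+1}+\frac1{4n}+\frac38\cdot\frac1{2n+1}\right),
\end{align*}
and \eqref{fold} reads $S(1,1)=\frac12S(\frac14,\frac{11}4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}, first part]
By \eqref{dictionary} we have $S(1,1)=\log4$, which is \eqref{two}.
Theorem \ref{key theorem} now gives
\begin{equation*}
\log16+11m(1)-m(16)=S\left(\tfrac14,\tfrac{11}4\right)=2\log4.
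\end{equation*}
This proves \eqref{eight} and $11m(1)=m(16)$.
\end{proof}

The remaining relation $4m(2)=m(8)$ is due to Lal\'in and Rogers
\cite{LR}, and is quoted in \cite{GR} without a new proof. Chen, Liu and
Lu \cite{CLL} recently found a WZ proof, which again passes through a
gamma quotient. We use a different WZ pair, suggested by Gosper's
evaluation of a ${}_5F_4$ series at $\frac14$ (see \cite{GS}). Once more
it is enough to sum a positive array in two ways.

\begin{proof}[Proof of Theorem \ref{main theorem}, second part]
For $n,k\ge1$, put $u=n+2k-\frac32$ and
$H(n,k)=4^{-n}(\frac12)_n^2/(k)_n^2$, and let
\begin{equation*}
F(n,k)=H(n,k)\left(\frac1n+\frac2u\right),\qquad
G(n,k)=H(n,k)\left(\frac2u+\frac2{u+1}\right).
\end{equation*}
If we write $H(n,k)=(n+k)^2\ell$, then $H(n,k+1)=k^2\ell$ and
$H(n+1,k)=\frac14(n+\frac12)^2\ell$. Factoring differences of squares
gives
\begin{align*}
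\frac1n\bigl(H(n,k)-H(n,k+1)\bigr)&=(n+2k)\,\ell,\\
\frac2{u+1}\bigl(H(n,k)-H(n+1,k)\bigr)
&=\left(k+\tfrac{3n}2+\tfrac14\right)\ell,\\
\frac2{u+2}\bigl(H(n,k+1)-H(n+1,k)\bigr)
&=\left(k-\tfrac n2-\tfrac14\right)\ell.
\end{align*}
The first line is the sum of the other two, which says exactly that
\begin{equation*}
F(n,k)-F(n,k+1)=G(n,k)-G(n+1,k).
\end{equation*}
Now $F$ decreases to $0$ as $k\to\infty$, so both sides are positive, and
$G\to0$ as $n\to\infty$. Summing over all $n,k\ge1$, we obtain
\begin{equation*}
2S\left(\tfrac12,2\right)-4=\sum_{n=1}^{\infty}F(n,1)
=\sum_{k=1}^{\infty}G(1,k)
=\sum_{k=1}^{\infty}\left(\frac4{4k-1}+\frac4{4k+1}-\frac2k\right).
\end{equation*}
With $h_N=1+\frac12+\dots+\frac1N$, the $N$th partial sum on the right is
$4h_{4N+1}-2h_{2N}-2h_N-4$, which tends to $6\log2-4$. This proves
\eqref{three}, and with it $4m(2)=m(8)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

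\section{Connections with the gamma function}\label{section: gamma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem 2 of \cite{GR} consists of deformations of \eqref{two} and
\eqref{eight}. Each is proved there with its own WZ pair, and the two sums
turn out to involve the same gamma quotient. Our method explains this: the
two series are the edge and the diagonal of one array. The edge can be
summed with the product rule.

\begin{theorem}\label{gamma theorem}
Let $P(n,x)=(2n+1)(86n+19)+4x(20n+7)+12x^2$. For every complex
$x\notin\{0,-1,-2,\dots\}$ we have
\begin{align}
\pi\frac{\Gamma(x)\Gamma(x+1)}{\Gamma^2(x+\frac12)}
&=\sum_{n=0}^{\infty}\frac{4n+2x+1}{(2n+1)(n+x)}\,
\frac{(\frac12+x)_n}{(1+x)_n}\binom{2n}{n}\frac1{2^{2n}},
\label{edge}\\
4\pi\frac{\Gamma(x)\Gamma(x+1)}{\Gamma^2(x+\frac12)}
&=\sum_{n=0}^{\infty}
\frac{2(2n+1)^2(15n+2)+xP(n,x)}{(2n+1)(2n+x)(2n+x+1)^2}
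\label{diagonal}\\
&\qquad\qquad\times
\frac{(\frac12+x)_n^2}{(1+\frac x2)_n(\frac{1+x}2)_n}
\binom{2n}{n}\frac1{2^{6n}}.\notag
\end{align}
\end{theorem}

\begin{proof}
Locally uniformly in $x$, the terms of \eqref{edge} are $O(n^{-2})$, and
those of \eqref{diagonal} decay geometrically. By analytic continuation we
may therefore assume that $x>0$.

For $b>0$ and $0\le z\le1$, let
\begin{equation*}
f_b(z)=\int_0^z\frac{u^{b-1}\dd u}{\sqrt{1-u}}
=\sum_{n=0}^{\infty}\frac{a_nz^{n+b}}{n+b}.
\end{equation*}
Then $f_b(1)=B(b,\frac12)$, where $B$ is Euler's beta function. Integrate
$(f_{1/2}f_x)'=f_{1/2}f_x'+f_xf_{1/2}'$ over $(0,1)$, using the series for
the undifferentiated factors. All terms are positive, and we find
\begin{equation*}
\pi B\left(x,\tfrac12\right)=\sum_{n=0}^{\infty}a_n
\left(\frac1{n+\frac12}+\frac1{n+x}\right)
B\left(n+x+\tfrac12,\tfrac12\right).
\end{equation*}
Dividing by $B(x+\frac12,\frac12)$ gives \eqref{edge}.

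Now replace \eqref{array} by
\begin{align*}
w(j,k)&=\frac{(\frac12)_j(\frac12)_k}{(j+k)!}\cdot
\frac{(\frac12+x)_j(\frac12+x)_k}{(1+x)_{j+k}},\\
T(j,k)&=w(j,k)\left(\frac1{2j+1}+\frac1{2j+2k+2x}\right).
\end{align*}
Here $w(j,k)\le a_k$, so $T(j,k)\to0$ as $k\to\infty$. Keep $p,q,s$ as
before, and put $t=s+2x$. Then
\begin{equation*}
\frac{T(j,k+1)}{w(j,k)}
=\frac{q(t-p)}{st}\left(\frac1p+\frac1t\right)
=\frac qs\left(\frac1p-\frac p{t^2}\right),
\end{equation*}
and therefore
\begin{equation*}
\Delta(j,k)=w(j,k)\left(\frac1{t-2}+\frac1s+\frac{pq}{st^2}\right).
\end{equation*}
This is again positive and symmetric, so \eqref{fold} applies. The summand
in \eqref{edge} is $2T(n,0)$. It remains to check that the summand in
\eqref{diagonal} is
\begin{equation*}
8\bigl(T(n,n)+T(n,n+1)\bigr)
=w(n,n)\left(\frac{12}{N}+\frac4{N+x-1}-\frac{N}{(N+x)^2}\right),
\end{equation*}
where $N=2n+1$. By the rule $(b)_{2n}=4^n(\frac b2)_n(\frac{b+1}2)_n$, the
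factor $w(n,n)$ is the second line of \eqref{diagonal}. Over the
denominator $N(N+x-1)(N+x)^2$, the bracket has numerator
\begin{equation*}
N^2(15N-11)+N(43N-24)x+(40N-12)x^2+12x^3,
\end{equation*}
which equals $2(2n+1)^2(15n+2)+xP(n,x)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusion}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We end with the origin of the array \eqref{array}. Up to a constant factor
it is
\begin{equation*}
B\left(\frac p2,\frac q2\right)^2\left(\frac1p+\frac1{p+q-2}\right),
\end{equation*}
with $p$ and $q$ odd. If we take $p=2j+2$ and $q=2k+2$ instead, then
\eqref{key} applies without change, the edge terms are $1/(n+1)^3$, and
\eqref{fold} becomes Gosper's formula
\begin{equation*}
\zeta(3)=\frac1{16}\sum_{n=0}^{\infty}
\frac{30n+19}{(2n+1)^3(n+1)\binom{2n}{n}^2}.
\end{equation*}
Guillera and Rogers noticed that this series is a half-integer shift of
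\eqref{eight}, and we followed their observation backwards. We obtained
the array for $\zeta(3)$ by specializing the parameter shifts in Dougall's
very-well-poised series, which Chu and Zhang \cite{CZ} used for series
acceleration (see also \cite{Gu}). We therefore claim no new
hypergeometric principle. What appears to be new is the observation that,
for odd $p$ and $q$, the edge and the diagonal are both combinations of
Mahler measures, and that the combination on the edge is trivial.

Like the proof in \cite{GR}, ours uses infinite series. It is elementary
in the same sense, and we have not rewritten it as a finite sequence of
the operations on algebraic integrals listed in \cite{KZ}.

\end{document}
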